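# Identifying Stationary Determinantal Point Processes through Cycles and Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary determinantal point process (DPP) on $\mathbb Z^d$ can be built from any symbol $f:\mathbb T^d\to[0,1]$. Translating or reflecting $f$ does not change the law, and Lyons and Steif asked in 2003 whether, for $d=1$, these are the only ambiguities. We prove that they are, in every dimension. The proof rests on a necessary and sufficient condition for a Hermitian kernel on an arbitrary set to be determined by its principal minors, up to gauge and complex conjugation. We deduce that a finitely generated torsion-free group has the analogous identifiability property exactly when it is not a nontrivial free product. We also classify all stationary DPP's on $\mathbb R^d$ with a continuous Hermitian kernel.

## 1. Introduction

Determinantal point processes are random configurations whose correlations are the principal minors of a kernel. They were introduced to describe fermions [14], and they also govern eigenvalues of random matrices and random spanning trees [12, 16]. A basic stationary family was studied by Lyons and Steif [13]. To a measurable function $f:\mathbb T^d\to[0,1]$ they attach the DPP $\mathbf P^f$ on $\mathbb Z^d$ with kernel $\hat f(y-x)$. Physically, $f$ is the momentum distribution of a free Fermi gas, and a sample of $\mathbf P^f$ records the positions of its particles.

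The law $\mathbf P^f$ is unchanged when $f$ is translated or reflected. Among their open questions [13, Section 9], Lyons and Steif ask whether, for $d=1$, it determines $f$ up to these two operations. Pair correlations only give the moduli $|\hat f(n)|$, so the issue is whether higher correlations recover the phases. We know of no earlier answer.

This is an instance of a problem that Stevens [18] attributes to Bufetov: which kernels define the same DPP? Stevens settled it for symmetric kernels, which covers pairs of even symbols. Mantelos [15] treated nonsymmetric kernels whose off-diagonal entries and off-diagonal $2\times2$ minors never vanish. For finite matrices, Hartfiel and Loewy [8] and Loewy [11] proved uniqueness in the absence of off-diagonal blocks of rank one, now called *cuts*. Chatterjee, Ghosh, Gurjar and Raj [5] described the equivalence classes of finite matrices by transpositions along cuts; see also [1, 2]. These results do not directly apply to a general symbol. Its kernel is infinite and complex, it may have any pattern of zeros, and it may have infinitely many cuts.

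Our starting point is Brunel's treatment of signed kernels [4]. There, a principal minor is read as a sum over the oriented cycles on a vertex set, so that information is lost when the two orientations of a cycle are added. The missing signs are then recovered from triangles and four-cycles, including four-cycles that are not induced. For a Hermitian kernel, adding the two orientations loses the sign of the imaginary part of a cycle product. We use Brunel's idea to remove the cuts that are harmless, and we reduce what remains to Loewy's theorem. For invariant kernels, the further ingredient is that a cut is an almost invariant set, which ties identifiability to the ends of the group.

In Section 2, we recall the link between principal minors and cycles, and we define essential cuts. In Section 3, we characterize the identifiable Hermitian kernels (Theorem 1), treat groups (Theorem 2), answer the question of Lyons and Steif (Corollary 2), and classify stationary processes on $\mathbb R^d$ (Theorem 3).

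## 2. Determinantal Point Processes

### 2.1 Definitions

A *kernel* on a set $X$ is a function $K:X\times X\to\mathbb C$ with $K(y,x)=\overline{K(x,y)}$. We write $K_{Y,Z}$ for its restriction to $Y\times Z$, and $K_Y$ for $K_{Y,Y}$. The graph $G_K$ joins distinct points $x,y$ when $K(x,y)\ne0$. We call $K$ *connected* if $G_K$ is connected.

**Definition 1.** Let $X$ be countable and let $0\le K\le I$ on $\ell^2(X)$. The DPP with kernel $K$ is the random set $\xi\subseteq X$ such that $\mathbb P[J\subseteq\xi]=\det K_J$ for all finite $J\subseteq X$.

This process exists and is unique in law [12].

**Definition 2.** Two kernels are *equivalent*, written $K\sim L$, if they have the same finite principal minors. They are *gauge equivalent*, written $K\cong L$, if
$$L(x,y)=g(x)K(x,y)\overline{g(y)}$$
for some function $g$ of modulus one. A kernel $K$ is *rigid* if $L\sim K$ implies $L\cong K$ or $L\cong\overline K$.

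Two kernels define the same DPP exactly when they are equivalent. Both $L\cong K$ and $L\cong\overline K$ imply $L\sim K$.

**Fact 1.** If $K$ is connected, the function $g$ in Definition 2 is unique up to a constant factor.

Indeed, $g(x)\overline{g(y)}$ is determined on each edge of $G_K$.

### 2.2 Principal minors and cycles

For an oriented cycle $C=(x_1,\dots,x_m)$ of $G_K$, with $m\ge3$, let
$$\pi_K(C)=K(x_1,x_2)K(x_2,x_3)\cdots K(x_m,x_1).$$
Reversing the orientation conjugates this product. We call $K$ *real* if all its cycle products are real. If a chord $\{x,y\}$ divides $C$ into two cycles $C_1$ and $C_2$, oriented as $C$ is, then
$$\pi_K(C)\,|K(x,y)|^2=\pi_K(C_1)\,\pi_K(C_2).\tag{1}$$
In particular, $K$ is real as soon as its induced cycles have real products.

The next two lemmas are standard; see [7] for the first and [4, 10] for the second.

**Lemma 1.** Let $K$ and $L$ have the same diagonal and the same moduli. Then $K\cong L$ if and only if $\pi_K(C)=\pi_L(C)$ for every induced cycle $C$.

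*Proof.* A gauge transformation preserves cycle products. Conversely, (1) and induction on the length give equality on all cycles. Choose a gauge in which $K$ and $L$ agree on a spanning forest. Every other edge closes a cycle with edges of the forest, so the kernels agree on that edge too. ∎

For a finite set $J$ with $|J|\ge3$, let $s_K(J)$ be the sum of $\pi_K(C)$ over the oriented cycles with vertex set $J$. Set $s_K(\{x\})=K(x,x)$ and $s_K(\{x,y\})=|K(x,y)|^2$.

**Lemma 2.** We have $K\sim L$ if and only if $s_K=s_L$.

*Proof.* Grouping permutations by the supports of their cycles gives
$$\det K_J=\sum_{\mathcal P}\ \prod_{I\in\mathcal P}(-1)^{|I|-1}s_K(I),$$
where $\mathcal P$ ranges over the partitions of $J$. By induction on $|J|$, each family of numbers determines the other. ∎

**Corollary 1.** Let $K\sim L$. Suppose that $C$ is, up to orientation, the only cycle of $G_K$ with its vertex set, as happens when $C$ is induced. Then $\pi_L(C)$ equals $\pi_K(C)$ or $\overline{\pi_K(C)}$. Consequently, $L\cong K$ if $K$ is real, and every kernel on at most three points is rigid.

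*Proof.* The two products have the same modulus and the same real part, by Lemma 2. The last assertions follow from Lemma 1. ∎

### 2.3 Cuts

For $Y\subseteq X$, let $\rho(Y)$ be the rank of $K_{Y,X\setminus Y}$, that is, the largest rank of its finite submatrices. Then $\rho(Y)=\rho(X\setminus Y)$. If $K$ is connected, $\rho(Y)\ge1$ for every nonempty proper subset $Y$. We also have
$$\rho(U\cap V)+\rho(U\cup V)\le\rho(U)+\rho(V),\qquad \rho(U\setminus V)+\rho(V\setminus U)\le\rho(U)+\rho(V).\tag{2}$$
The proof is recalled in the Appendix. The use of such inequalities to compare overlapping cuts comes from the theory of split decompositions [6].

**Definition 3.** A *cut* of a connected kernel is a partition $(Y,Z)$ of $X$ with $|Y|,|Z|\ge2$ and $\rho(Y)=1$.

Given a cut, choose an edge $\{y,z\}$ with $y\in Y$ and $z\in Z$. Then
$$K(y',z')K(y,z)=K(y',z)K(y,z')\qquad(y'\in Y,\ z'\in Z).\tag{3}$$
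The *sides* of the cut are the kernels $K_{Y\cup\{z\}}$ and $K_{Z\cup\{y\}}$. They are connected, because every point of $Y$ with a neighbor in $Z$ is adjacent to $z$, and symmetrically. Another choice of $z$ multiplies the column $K_{Y,\{z\}}$ by a nonzero scalar, and hence multiplies cycle products by positive numbers. So whether a side is real does not depend on the chosen edge.

**Definition 4.** A cut is *essential* if neither of its sides is real.

### 2.4 The identification problem

Distinct components of $G_K$ give independent processes, so it is natural to consider connected kernels. We ask:

> *Which connected kernels are rigid?*

Now let $\Gamma$ be a countable group. A kernel on $\Gamma$ is *invariant* if $K(x,y)=k(x^{-1}y)$ for some function $k$. It is connected when the support of $k$ generates $\Gamma$. Replacing $k$ by $\chi k$ or $\chi\bar k$, where $\chi$ is a character of $\Gamma$ of modulus one, gives an equivalent kernel. On $\mathbb Z^d$, these operations are the translations and reflections of the symbol. We call $\Gamma$ *identifiable* if any two connected invariant kernels that define the same DPP are related in this way. Our second question is:

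> *Which groups are identifiable?*

## 3. Solving the identification problem for Hermitian DPP's

### 3.1 Preliminaries: finite ground sets

We use the following theorem of Loewy [11].

**Fact 2.** Let $A$ be an irreducible $n\times n$ matrix, with $n\ge4$. Suppose that for every partition $(Y,Z)$ of the indices with $|Y|,|Z|\ge2$, at least one of $A_{Y,Z}$ and $A_{Z,Y}$ has rank at least two. Then every matrix with the same principal minors as $A$ is diagonally similar to $A$ or to $A^\top$.

For equivalent connected kernels, the moduli of the entries agree, so the diagonal similarity has constant modulus. Thus a finite connected kernel without cuts is rigid.

### 3.2 General case

We first show that an essential cut destroys rigidity. The construction is the Hermitian form of the transposition along a cut [5, 8].

**Lemma 3.** A connected kernel with an essential cut is not rigid.

*Proof.* Write $K_{Y,Z}=pq^*$. Define the kernel $L$ by $L_Y=K_Y$, $L_Z=\overline{K_Z}$ and $L_{Y,Z}=pq^\top$. Let $J$ be a finite set meeting both parts, and put $A=K_{J\cap Y}$ and $B=K_{J\cap Z}$. With $p$ and $q$ restricted to $J$,
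$$\det K_J=\det A\,\det B-\big(p^*\operatorname{adj}(A)\,p\big)\big(q^*\operatorname{adj}(B)\,q\big).$$
All four factors are real, so conjugating $B$ and $q$ leaves the determinant unchanged. Hence $L\sim K$.

On $Y\cup\{z\}$, the cycle products of $L$ are those of $K$. One of them is not real, so $L\not\cong\overline K$. On $Z\cup\{y\}$, they are those of $\overline K$, and the same argument gives $L\not\cong K$. ∎

A cut with a real side, on the other hand, creates no ambiguity. As in [4], this is seen on triangles and four-cycles.

**Lemma 4.** Let $K$ be connected, let $L\sim K$, and let $(Y,Z)$ be a cut of $K$ whose side $K_{Y\cup\{z\}}$ is real. If $L_{Z\cup\{y\}}\cong K_{Z\cup\{y\}}$, then $L\cong K$.

*Proof.* By Corollary 1, we also have $L_{Y\cup\{z\}}\cong K_{Y\cup\{z\}}$. The two sides overlap in the edge $\{y,z\}$, so the two gauges agree there up to a constant. We may therefore assume that $L=K$ on both sides.

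Let $y'\in Y\setminus\{y\}$ and $z'\in Z\setminus\{z\}$. We must show that $L(y',z')=K(y',z')$, and we may assume that $K(y',z')\neq0$. By (3), both $\{y',z\}$ and $\{y,z'\}$ are edges.

Suppose that $K(y,y')\ne0$. The product of $K$ along the triangle $(y,y',z')$ is a positive multiple of its product along $(y,y',z)$, so it is real. By Corollary 1, $L$ has the same product along $(y,y',z')$.

Suppose that $K(y,y')=0$. Then $(y,z,y',z')$ is the only cycle on these four points, whether or not $\{z,z'\}$ is an edge. By (3), its product is $|K(y',z)|^2|K(y,z')|^2$, which is real. Again $L$ has the same product, by Corollary 1.

In both cases, every edge of the cycle other than $\{y',z'\}$ lies in one of the sides, where $L=K$. Hence $L(y',z')=K(y',z')$. ∎

The next lemma passes from infinite sets to finite ones. Ille [9] proved an analogous statement for modules of graphs. Say that a partition *splits* a set $F$ if each part contains at least two points of $F$.

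**Lemma 5.** Let $K$ be connected. Let $F$ be a finite set such that $|F|\ge2$, $K_F$ is connected, and no cut of $K$ splits $F$. Then there is a finite set $E\supseteq F$ such that $K_E$ is connected and has no cut.

*Proof.* Let $\mathcal E$ be the family of finite sets $E\supseteq F$ for which $K_E$ is connected. It is directed by inclusion and covers $X$. For $E\in\mathcal E$, let $\mathcal Y_E$ consist of the sets $Y\subseteq X$ such that $(Y,X\setminus Y)$ splits $F$ and $K_{E\cap Y,E\setminus Y}$ has rank at most one.

The sets $\mathcal Y_E$ are closed in $\{0,1\}^X$ and decrease as $E$ increases. Their intersection is empty, since an element of it would give a cut of $K$ that splits $F$. By compactness, some $\mathcal Y_E$ is empty. Choose such an $E$ of smallest size.

Suppose that $(Y,Z)$ is a cut of $K_E$. It does not split $F$, so we may assume that $|F\cap Y|\le1$. Choose $y\in Y$ with a neighbor in $Z$. If $F\cap Y$ is nonempty, we take $y$ to be its element, which is possible because $K_F$ is connected. Then $E'=Z\cup\{y\}$ belongs to $\mathcal E$ and is smaller than $E$.

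By minimality, $K_{E'}$ has a cut $(U,W)$ that splits $F$, say with $y\in U$. Since $W\subseteq Z$, every row of $K_{Y,W}$ is a multiple of the row indexed by $y$. Thus $(U\cup Y,W)$ is a cut of $K_E$ that splits $F$. This contradicts $\mathcal Y_E=\emptyset$. ∎

We can now answer the first question.

**Theorem 1.** A connected kernel on an arbitrary set is rigid if and only if it has no essential cut.

*Proof.* One direction is Lemma 3. For the other, suppose that $K$ has no essential cut, and that some $L\sim K$ is gauge equivalent to neither $K$ nor $\overline K$. By Lemma 1, this is witnessed by two cycles. Hence there is a finite set $F$ such that $K_F$ is connected and $L_F$ is gauge equivalent to neither $K_F$ nor $\overline{K_F}$. Choose $F$ of smallest size. By Corollary 1, $|F|\ge4$.

We claim that every cut $(Y,Z)$ of $K_F$ is essential. Suppose instead that $K_{Y\cup\{z\}}$ is real. The set $Z\cup\{y\}$ is smaller than $F$ and carries a connected kernel. So one of $L$ and $\overline L$ is gauge equivalent to $K$ on it. Lemma 4 extends this gauge equivalence to $F$, a contradiction.

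A cut of $K$ that splits $F$ would restrict to a cut of $K_F$. That restriction is essential, so the cut of $K$ would be essential too. Hence no cut of $K$ splits $F$.

Lemma 5 now gives a finite set $E\supseteq F$ such that $K_E$ is connected and has no cut. By Fact 2, $L_E$ is gauge equivalent to $K_E$ or to $\overline{K_E}$. Restricting to $F$ gives a contradiction. ∎

### 3.3 Invariant kernels on groups

In the next three lemmas, $\Gamma$ is an infinite countable torsion-free group, and $K(x,y)=k(x^{-1}y)$ is a connected invariant kernel of operator norm at most one. Note that $k\in\ell^2(\Gamma)$ and that $\rho(gY)=\rho(Y)$ for all $g\in\Gamma$.

**Lemma 6.** If $\rho(Y)\le1$, then
$$\sum_{\gamma\in\Gamma}|k(\gamma)|^2\,\big|\{x\in Y:\ x\gamma\notin Y\}\big|\le1.\tag{4}$$
In particular, $Y$ is *almost invariant*: the symmetric difference $Y\triangle Y\gamma$ is finite for every $\gamma\in\Gamma$.

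*Proof.* The left side of (4) is the squared Hilbert–Schmidt norm of $K_{Y,\Gamma\setminus Y}$. For an operator of rank at most one, this norm equals the operator norm, which proves (4).

The support of $k$ is closed under inversion, so $Y\triangle Y\gamma$ is finite for every $\gamma$ in it. The elements with this property form a subgroup, and the support generates $\Gamma$. ∎

**Lemma 7.** No finite set $Y$ with $|Y|\ge2$ satisfies $\rho(Y)=1$.

*Proof.* Take a counterexample $Y$ of smallest size. After a translation, it contains $1$ and some $g\ne1$. Since $g$ has infinite order, $gY\ne Y$. Hence $Y\cap gY$, $Y\setminus gY$ and $gY\setminus Y$ are all nonempty, and $Y\cup gY$ is a proper subset of $\Gamma$.

By (2), $\rho(Y\cap gY)=\rho(Y\setminus gY)=1$. Both sets are smaller than $Y$, so they are singletons. Thus $Y=\{1,g\}$.

Let $I_m=\{1,g,\dots,g^m\}$. The sets $I_m$ and $g^mY$ intersect, and their union is $I_{m+1}$. So (2) and induction give $\rho(I_m)=1$ for all $m\geq1$. If $\gamma\notin\langle g\rangle$, then (4) applied to $I_m$ gives $(m+1)|k(\gamma)|^2\le1$ for all $m$, so $k(\gamma)=0$. Since $K$ is connected, $\Gamma=\langle g\rangle$.

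We may now write $\Gamma=\mathbb Z$ and $Y=\{0,1\}$. There is $(\alpha,\beta)\ne(0,0)$ such that $\alpha k(z)+\beta k(z-1)=0$ for all $z\notin\{0,1\}$. For $n\ge1$, the choices $z=n+1$ and $z=-n$ give
$$|\alpha|\,|k(n+1)|=|\beta|\,|k(n)|,\qquad |\beta|\,|k(n+1)|=|\alpha|\,|k(n)|.$$
Adding these equalities shows that $|k(n)|$ is constant for $n\ge1$. As $k\in\ell^2$, this constant is zero, which contradicts connectedness. ∎

Therefore, both parts of a cut are infinite and almost invariant. A finitely generated group with an infinite almost invariant subset of infinite complement has more than one end. The groups $\mathbb Z^d$ with $d\ge2$ have one end. In general, we use Stallings' theorem [17], together with the classical description of groups with two ends.

**Fact 3.** A finitely generated torsion-free group with more than one end is either $\mathbb Z$ or a nontrivial free product.

On $\mathbb Z$, cuts do occur, but only for one family of kernels.

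**Lemma 8.** If $\Gamma=\mathbb Z$ and $K$ has a cut, then $k(n)=c\,r^{n-1}$ for all $n\ge1$, for some $c\ne0$ and $r\in\mathbb C$.

*Proof.* By Lemmas 6 and 7, one part $Y$ of the cut contains all sufficiently negative integers and no sufficiently large ones. The sets $(Y+1)\setminus Y$ and $Y\setminus(Y+1)$ are finite, and the first has one more element than the second.

If the second were nonempty, then (2) would give $\rho((Y+1)\setminus Y)=1$, contrary to Lemma 7. So $Y\subseteq Y+1$, which means that $Y$ is a half-line.

It follows that the symmetric matrix $(k(i+j+1))_{i,j\ge0}$ has rank one. Its first diagonal entry $k(1)$ is nonzero: otherwise its first row would vanish and $K$ would be diagonal. Its $2\times2$ minors give $k(1)k(n+1)=k(2)k(n)$ for all $n\ge1$. ∎

The following theorem answers the second question for torsion-free groups.

**Theorem 2.** A finitely generated torsion-free group is identifiable if and only if it is not a nontrivial free product.

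*Proof.* Suppose that $\Gamma$ is nontrivial and is not a nontrivial free product. Let $K\sim L$ be connected invariant kernels of a DPP, given by functions $k$ and $l$.

*Case 1: one of the two kernels has no cut.* By Theorem 1, after replacing $L$ with $\overline L$ if necessary, we have $L(x,y)=g(x)K(x,y)\overline{g(y)}$ with $g(1)=1$. By invariance, the function $x\mapsto g(ax)$ satisfies the same identity for every $a\in\Gamma$. Fact 1 gives $g(ax)=g(a)g(x)$. So $g$ is a character and $l=\bar g\,k$.

*Case 2: both kernels have a cut.* Lemmas 6 and 7 and Fact 3 show that $\Gamma=\mathbb Z$. By Lemma 8, $k(n)=cr^{n-1}$ and $l(n)=c'r'^{\,n-1}$ for $n\ge1$. Equivalence gives $k(0)=l(0)$, $|c|=|c'|$ and $|r|=|r'|$.

The product of $K$ along $(0,1,2)$ is $|c|^2c\bar r$. By Corollary 1, after replacing $L$ with $\overline L$ if necessary, $c\bar r=c'\overline{r'}$. This also holds, trivially, when $r=0$. Put $\theta=c'/c$, so that $|\theta|=1$. Then $r'=\theta r$, and $l(n)=\theta^nk(n)$ for all $n\in\mathbb Z$. Hence $\Gamma$ is identifiable.

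Conversely, let $\Gamma=A*B$, and choose nontrivial elements $a\in A$ and $b\in B$. Let $S\subseteq(A\cup B)\setminus\{1\}$ be a finite symmetric generating set containing $a,a^2,b,b^2$. With $\varepsilon=1/(2|S|)$, set
$$k(1)=\tfrac12,\qquad k(a^{\pm2})=k(b^{\pm2})=\pm i\varepsilon.$$
Let $k=\varepsilon$ on the rest of $S$, and $k=0$ elsewhere. Let $l=k$ on $A$ and $l=\bar k$ off $A$. The kernels $K$ and $L$ are connected, and both lie between $0$ and $I$.

By the normal form in a free product, every cycle of $G_K$ lies in a single left coset of $A$ or of $B$. On such a coset, $L$ equals $K$ or $\overline K$. Since the sums $s_K(J)$ are real, $s_K=s_L$, and Lemma 2 gives $K\sim L$.

However, the products of $K$ along $(1,a,a^2)$ and $(1,b,b^2)$ both equal $-i\varepsilon^3$, whereas those of $L$ are $-i\varepsilon^3$ and $i\varepsilon^3$. So $L$ is gauge equivalent to neither $K$ nor $\overline K$, and $\Gamma$ is not identifiable. ∎

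We deduce the answer to the question of Lyons and Steif, with no assumption on the symbols.

**Corollary 2.** Let $d\ge1$ and let $f,h:\mathbb T^d\to[0,1]$ be measurable. Then $\mathbf P^f=\mathbf P^h$ if and only if there are $\theta\in\mathbb T^d$ and $\sigma\in\{-1,1\}$ such that $h(t)=f(\sigma t+\theta)$ for almost every $t$.

*Proof.* A translation of the symbol multiplies its Fourier coefficients by a character, and the reflection conjugates them. So the condition is sufficient.

Conversely, suppose that $\mathbf P^f=\mathbf P^h$. Then $|\hat f|=|\hat h|$, so the two supports generate the same subgroup $\Lambda\subseteq\mathbb Z^d$. It is free abelian of finite rank, hence not a nontrivial free product. The restrictions of the two kernels to $\Lambda$ are connected, invariant and equivalent.

By Theorem 2, on $\Lambda$ we have $\hat h=\chi\hat f$ or $\hat h=\chi\overline{\hat f}$, for a character $\chi$ of $\Lambda$. Extend $\chi$ to a character of $\mathbb Z^d$. Both sides vanish off $\Lambda$, so the identity holds everywhere. ∎

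**Remark 1.** Suppose that only the *law* of a DPP is invariant, on a torsion-free group with one end, and that its kernel $K$ is connected. The entrywise square $|K|^2$ is then invariant, and it has norm at most one because its row sums are at most one. Every cut of $K$ is a cut of $|K|^2$, and Lemmas 6 and 7 exclude these. So $K$ is still rigid.

### 3.4 Stationary processes on $\mathbb R^d$

We now consider continuous kernels. A DPP on $\mathbb R^d$ with kernel $K$ has correlation functions $\det(K(x_i,x_j))$ with respect to Lebesgue measure. It exists exactly when the integral operator satisfies $0\le K\le I$ [14, 16]. By continuity, two such kernels define the same process exactly when they are equivalent.

In this setting, topology takes the place of ends.

**Lemma 9.** Let $K$ be a continuous kernel on a connected space $X$, and assume that all its principal minors of orders one and two are nonzero. Then $K$ is connected. For every cut $(Y,Z)$, the closures of $Y$ and $Z$ meet in a single point $b$, and $X\setminus\{b\}$ is disconnected. In particular, $K$ is rigid if $X$ is a connected manifold of dimension at least two.

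*Proof.* Since $K(x,\cdot)$ does not vanish near $x$, the components of $G_K$ are open. Hence $K$ is connected.

The closures of $Y$ and $Z$ meet, because $X$ is connected. By continuity, the block of $K$ indexed by these closures has rank at most one. If $b\ne b'$ belonged to both, then $\det K_{\{b,b'\}}$ would vanish. So they meet in a single point $b$. Removing it leaves two disjoint, nonempty, relatively closed sets that cover $X\setminus\{b\}$. The last assertion follows from Theorem 1. ∎

For a real alternating bilinear form $B$ on $\mathbb R^d$ and a continuous function $C$, write
$$K_{B,C}(x,y)=e^{iB(x,y)}\,C(x-y).$$
The case $B=0$ gives the translation-invariant kernels. The Ginibre process on $\mathbb C$ corresponds to $B(z,w)=\operatorname{Im}(z\bar w)$ and $C(z)=\pi^{-1}e^{-|z|^2/2}$. We have
$$K_{B,C}(x+t,y+t)=e^{iB(x,t)}\,K_{B,C}(x,y)\,e^{-iB(y,t)},\tag{5}$$
so these kernels define stationary processes. We show that there are no others, using a result of Bargmann [3] whose proof is recalled in the Appendix.

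**Fact 4.** Let $\omega$ be a continuous function of modulus one on $\mathbb R^d\times\mathbb R^d$, with $\omega(0,\cdot)=\omega(\cdot,0)=1$ and
$$\omega(s,t)\,\omega(s+t,x)=\omega(s,t+x)\,\omega(t,x).$$
Then there are a real alternating form $B$ and a continuous function $u$ of modulus one such that
$$\omega(t,x)=e^{iB(x,t)}\,\frac{u(t+x)}{u(t)u(x)}.$$

**Theorem 3.** Let $K\neq0$ be the continuous Hermitian kernel of a stationary DPP on $\mathbb R^d$. Then:

- $K$ is rigid, and it is gauge equivalent to some $K_{B,C}$.
- A kernel $K_{B',C'}$ defines the same process if and only if, for some $\theta\in\mathbb R^d$, the pair $(B',C')$ equals $(B,\,e^{i\langle\theta,\cdot\rangle}C)$ or $(-B,\,e^{i\langle\theta,\cdot\rangle}\overline C)$.

*Proof.* Write $K_t(x,y)=K(x+t,y+t)$. Stationarity means that $K_t\sim K$ for all $t$. In particular, $K(x,x)$ is a constant $\lambda>0$, and $|K(x,y)|=m(x-y)$ for a continuous function $m$.

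*Step 1: rigidity.* Since $0\le K\le I$, we have $\|K\varphi\|^2\le\langle K\varphi,\varphi\rangle$. Letting $\varphi$ approximate a point mass and applying Fatou's lemma gives $\int m^2\le\lambda$.

Suppose that $\det K_{\{b,b'\}}=0$ with $b\neq b'$. Positive semidefiniteness then gives $|K(b,\cdot)|=|K(b',\cdot)|$. So $m$ has a nonzero period, which is impossible for a nonzero square-integrable function. Thus Lemma 9 applies, and $K$ is connected.

If $K$ has no cut, it is rigid by Theorem 1. Otherwise, Lemma 9 shows that $d=1$ and that the closures of the two parts are half-lines meeting at some point $b$. The rank condition reads
$$K(x,b)K(b,z)=\lambda K(x,z)\qquad(x\le b\le z).$$
Taking moduli gives $m(s)m(t)=\lambda m(s+t)$ for $s,t\ge0$, so $K$ never vanishes. Moreover, every triangle $(x,b,z)$ with $x<b<z$ has the real product $\lambda|K(x,z)|^2$.

Every triangle is a translate of one of these, so all triangles have real products, by Corollary 1. The graph is complete, so its induced cycles are triangles. Hence $K$ is real, and therefore rigid.

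*Step 2: normal form.* By rigidity, $K_{t/2}\cong K$ or $K_{t/2}\cong\overline K$. In either case, translating once more gives $K_t\cong K$. By Fact 1, there is a unique function $g_t$ of modulus one such that
$$K_t(x,y)=g_t(x)K(x,y)\overline{g_t(y)},\qquad g_t(0)=1.$$
There is $\delta>0$ such that $K(x,y)\ne0$ whenever $|x-y|\le\delta$. On this set,$$g_t(x)\overline{g_t(y)}=K_t(x,y)/K(x,y).$$
Multiplying such ratios along the segment from $0$ to $x$ shows that $\omega(t,x)=g_t(x)$ is jointly continuous.

Composing two translations and using uniqueness gives
$$g_{s+t}(x)\,g_s(t)=g_s(t+x)\,g_t(x),$$
which is the identity required in Fact 4. Take $B$ and $u$ as given there, and set $\widetilde K(x,y)=\overline{u(x)}K(x,y)u(y)$. Then
$$\widetilde K(x+t,y+t)=e^{iB(x-y,t)}\,\widetilde K(x,y).$$
Translating the pair $(x-y,0)$ by $y$, we get $\widetilde K=K_{B,C}$ with $C=\widetilde K(\cdot,0)$.

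*Step 3: uniqueness.* The two listed operations give equivalent kernels. Conversely, let $K_{B',C'}\sim K_{B,C}$. By rigidity, after a conjugation if necessary,
$$K_{B',C'}(x,y)=g(x)K_{B,C}(x,y)\overline{g(y)},\qquad g(0)=1.$$
As in Step 2, $g$ is continuous. Applying (5) to both kernels and using Fact 1, we obtain
$$g(x+t)=g(x)\,g(t)\,e^{i(B'-B)(x,t)}.$$
The left side is symmetric in $x$ and $t$, while $B'-B$ is alternating. Thus $e^{2i(B'-B)}$ is identically one, and $B'=B$. Then $g$ is a continuous character $e^{i\langle\theta,\cdot\rangle}$, and $C'=gC$. ∎

Taking $B=B'=0$ gives the continuous analogue of Corollary 2: an integrable symbol $f:\mathbb R^d\to[0,1]$ is determined by its DPP up to translation and reflection.

## 4. Conclusion

A connected Hermitian kernel is determined by its principal minors, up to gauge and conjugation, exactly when it has no essential cut (Theorem 1). Invariance makes cuts scarce, and this answers the question of Lyons and Steif in every dimension (Corollary 2). Among finitely generated torsion-free groups, free products are the only obstruction (Theorem 2). On $\mathbb R^d$, a stationary DPP with a continuous Hermitian kernel is described by a constant magnetic field $B$ and a function $C$, and both are identifiable up to the two operations of Theorem 3.

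Several questions remain. Our results are qualitative, and they give no rate for estimating a symbol from a sample. They do not cover non-Hermitian kernels, or groups with torsion, for which the proof of Lemma 7 breaks down. Finally, when an infinite kernel has essential cuts, we have shown that it is not rigid, but we have not described its whole equivalence class.

## Appendix: Two standard facts

### A.1 Submodularity of the rank

First let $X$ be finite. The span of the vectors $e_x$ and $Ke_x$, for $x\in U$, has dimension $|U|+\rho(U)$. The dimension of a sum of subspaces is a submodular function of the index set, and $|U|$ is modular. This gives the first inequality in (2).

For infinite $X$, apply this to a finite subset containing any given submatrices of the two blocks on the left side. Restriction can only decrease the ranks on the right side, so the inequality persists. The second inequality in (2) follows by replacing $V$ with its complement.

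### A.2 Proof of Fact 4

The function $\omega$ defines a group law on $U(1)\times\mathbb R^d$ by
$$(\alpha,s)(\beta,t)=(\alpha\beta\,\omega(s,t),\ s+t).$$
Commutators in this group are central, so $\omega(s,t)/\omega(t,s)$ is a continuous alternating bicharacter. It therefore equals $e^{2iB(t,s)}$ for a real alternating form $B$.

The function $\omega'(s,t)=\omega(s,t)e^{-iB(t,s)}$ is symmetric and satisfies the same cocycle identity. The group it defines is locally compact and abelian. By Pontryagin duality, the identity character of the closed subgroup $U(1)$ extends to a continuous character $(\alpha,s)\mapsto\alpha/u(s)$. Its multiplicativity gives
$$\omega'(s,t)=\frac{u(s+t)}{u(s)u(t)}.$$
∎
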